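\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\vp}{\varphi}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Commuting inner projections]{Commuting inner projections and the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Debnath, Pradhan and Sarkar proved that, for inner functions $\vp_1$ and $\vp_2$ on the polydisc $\D^n$, the orthogonal projections onto $\vp_1H^2(\D^n)$ and $\vp_2H^2(\D^n)$ commute exactly when $\vp_1$ and $\vp_2$ depend on disjoint sets of variables once a common inner factor is removed. We give a short proof, for all $n\geq 1$ at once, by one application of the Cauchy--Schwarz inequality to Fourier coefficients. It uses no structure theorem for Toeplitz operators or for invariant subspaces. The classification of partially isometric Toeplitz operators, on which the original proof rests, follows from the same estimate.
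\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

The subject of this note is the classification, due to Debnath, Pradhan and Sarkar \cite{DPS}, of commuting pairs of projections associated with inner functions on the polydisc. Our aim is to derive it directly from the definitions. Projections are always orthogonal, and $P_{\cls}$ is the projection onto a closed subspace $\cls$. The only fact we need about two commuting projections is that their product is the projection onto the intersection of their ranges.

We first fix the analytic setting. Let $n\geq 1$, give the torus $\T^n$ its normalized Lebesgue measure, and write
\[
\hat f(k)=\langle f,z^k\rangle \qquad (k\in\Z^n)
\]
for the Fourier coefficients of $f\in L^2(\T^n)$. As usual \cite{Rud}, the Hardy space $H^2=H^2(\D^n)$ is identified with the space of those $f\in L^2(\T^n)$ whose coefficients vanish outside $\Z_+^n$, and $H^\infty(\D^n)$ with $H^2\cap L^\infty(\T^n)$. Thus $\vp$ is \textit{inner} if $\vp\in H^2$ and $|\vp|=1$ a.e.\ on $\T^n$. Multiplication by such a function is an isometry $M_\vp$ of $H^2$. We say that $\vp_1$ \textit{divides} $\vp_2$ if $\vp_2=\vp\vp_1$ with $\vp$ inner. The next two terms are taken from \cite{DPS}.

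\begin{defn}
The \textit{inner projection} associated with an inner function $\vp$ is
\[
P_{\vp H^2}=M_\vp M_\vp^*.
\]
\end{defn}

\begin{defn}
Functions $f,g\in H^2$ are \textit{separated} if, for each $j=1,\ldots,n$, at least one of them is independent of $z_j$.
\end{defn}

We allow $n=1$ here, in which case the condition says that $f$ or $g$ is constant. The result to be proved is the main theorem of \cite{DPS}.

\begin{thm}[Debnath, Pradhan and Sarkar]\label{thm main}
Let $\vp_1,\vp_2\in H^\infty(\D^n)$, $n\geq 1$, be inner functions.
\begin{enumerate}
\item The projections $P_{\vp_1H^2}$ and $P_{\vp_2H^2}$ commute if and only if
\[
\vp_1=f\psi \quad\text{and}\quad \vp_2=g\psi
\]
for some inner functions $f,g,\psi$ with $f$ and $g$ separated.
\item In particular, when $n=1$, they commute if and only if one of $\vp_1,\vp_2$ divides the other.
\end{enumerate}
\end{thm}

The proof in \cite{DPS} shows that $M_{\vp_1}^*M_{\vp_2}$ is a partially isometric Toeplitz operator, invokes the classification of such operators, and then finds $\psi$ by computing initial and final spaces. Most of the difficulty lies in that classification. For $n=1$ it is due to Brown and Douglas \cite{BD}, who used Beurling's theorem. For general $n$ it is due to Deepak, Pradhan and Sarkar \cite{KPS}. They use the fact that a nonzero function in $H^2$ vanishes only on a null subset of $\T^n$ to show that the symbol is analytic or co-analytic in each variable, and then factor it by an induction over its coefficient functions.

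Two other routes have appeared since. S. Sarkar \cite{Sar} reproved the classification and extended it to operator-valued symbols. His proof goes through the Beurling theorem for doubly commuting invariant subspaces and a criterion for a product $M_\Gamma M_\Psi^*$ to be Toeplitz; separation appears there, as it will here, as the vanishing of products of Taylor coefficients. Biswas and S. Sarkar \cite{BS} recovered part (2) of Theorem \ref{thm main} from a formula for the rank of the commutator, using Halmos's two projections theorem, greatest common inner divisors and Coburn's theorem. Compact commutators in one variable are treated in \cite{ZTLYZ}.

Our argument needs none of these results. We choose one unit vector
\[
\theta=\vp_2f=\vp_1g
\]
in $\vp_1H^2\cap\vp_2H^2$ and show that, when the projections commute,
\[
1\leq\sum_{k\cdot l=0}|\hat f(k)|^2|\hat g(l)|^2 .
\]
The sum over \textit{all} pairs $k,l\in\Z_+^n$ is $1$. Hence no monomial of $f$ shares a variable with a monomial of $g$, and $f$ and $g$ turn out to be the required factors.

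Two of the ingredients are borrowed. The choice of $\theta$ is that of a wandering vector, as in the familiar Hilbert space proof of Beurling's theorem (see Halmos \cite{Hal}). The alternating sum that produces the inequality is modelled on the core operator of Guo and Yang \cite{GY, Yang}, which is known to fix wandering vectors. What appears to be new is the remark that, for a Toeplitz operator, this sum retains each Fourier coefficient of the symbol exactly once, and that the resulting bound forces the factorization.

Section \ref{sec: inner proj} contains the complete proof of Theorem \ref{thm main}. The later sections are not needed for it. In Section \ref{sec: Toeplitz} we recover the theorems of \cite{BD, KPS}, and in Section \ref{sec: TTO} we shorten the application to truncated Toeplitz operators given in \cite{DPS}. Section \ref{sec: examples} follows the proof through two examples.

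\section{Pairs of inner projections}\label{sec: inner proj}

For $J\subseteq\{1,\ldots,n\}$, let $M_J$ denote multiplication by $\prod_{j\in J}z_j$ on $H^2$, with $M_\emptyset=I$. For $k,l\in\Z_+^n$, the condition $k\cdot l=0$ means that $z^k$ and $z^l$ have no variable in common. So $f$ and $g$ are separated precisely when $\hat f(k)\hat g(l)=0$ whenever $k\cdot l\neq0$.

\begin{lem}\label{lem key}
Let $u\in L^\infty(\T^n)$ with $|u|\leq 1$, and let $f,g\in H^2$. Then
\begin{equation}\label{eqn: identity}
\sum_{J\subseteq\{1,\ldots,n\}}(-1)^{|J|}\langle uM_J^*f,M_J^*g\rangle
=\sum_{\substack{k,l\in\Z_+^n\\ k\cdot l=0}}\hat u(l-k)\,\hat f(k)\,\overline{\hat g(l)}.
\end{equation}
If $f$ and $g$ are unit vectors and this sum equals $1$, then $f$ and $g$ are separated.
\end{lem}

\begin{proof}
Every point of $\Z^n$ can be written in exactly one way as $l-k$ with $k,l\in\Z_+^n$ and $k\cdot l=0$, namely as its positive part minus its negative part. Therefore
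\[
\sum_{k\cdot l=0}|\hat u(l-k)|^2=\|u\|_2^2\leq1,
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn: CS}
\Big(\sum_{k\cdot l=0}|\hat u(l-k)\hat f(k)\hat g(l)|\Big)^2
\leq\sum_{k\cdot l=0}|\hat f(k)|^2|\hat g(l)|^2\leq\|f\|^2\|g\|^2.
\end{equation}
Both sides of \eqref{eqn: identity} are thus bounded sesquilinear forms in $(f,g)$, and it is enough to compare them at $f=z^k$, $g=z^l$. In that case $\langle uM_J^*f,M_J^*g\rangle$ equals $\hat u(l-k)$ if $J\subseteq\{j:k_jl_j>0\}$, and equals $0$ otherwise. The sum of $(-1)^{|J|}$ over the subsets of a finite set is $1$ if the set is empty and $0$ if it is not. This proves \eqref{eqn: identity}.

If $f$ and $g$ are unit vectors and the sum is $1$, then equality holds throughout \eqref{eqn: CS}. Equality in the last step says that $\hat f(k)\hat g(l)=0$ whenever $k\cdot l\neq0$.
\end{proof}

We shall apply the lemma to a wandering vector. Let $\cls\neq\{0\}$ be a closed subspace of $H^2$ that is invariant under multiplication by $z_1,\ldots,z_n$. Take a monomial $z^m$ of least degree that is not orthogonal to $\cls$, and set $\theta=P_{\cls}z^m/\|P_{\cls}z^m\|$. Then
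\begin{equation}\label{eqn: wandering}
\theta\in\cls,\qquad \|\theta\|=1,\qquad M_J^*\theta\perp\cls\quad(J\neq\emptyset).
\end{equation}
Indeed, for $h\in\cls$ we have $\langle P_{\cls}z^m,M_Jh\rangle=\langle M_J^*z^m,h\rangle=0$, because $M_J^*z^m$ is either zero or a monomial of lower degree.

\begin{proof}[Proof of Theorem \ref{thm main}]
Write $P_i=P_{\vp_iH^2}$, and suppose that $P_1$ and $P_2$ commute. Then $P_1P_2=P_{\cls}$, where $\cls=\vp_1H^2\cap\vp_2H^2$. This subspace is invariant and contains $\vp_1\vp_2$, so we may choose $\theta$ as in \eqref{eqn: wandering}. Define unit vectors $f,g\in H^2$ by
\[
\theta=\vp_2f=\vp_1g,
\]
and put $u=\bar\vp_1\vp_2$. Since $M_{\vp_i}^*$ commutes with $M_J^*$, we have $P_2M_J^*\theta=\vp_2M_J^*f$ and $P_1M_J^*\theta=\vp_1M_J^*g$. Hence
\[
\langle uM_J^*f,M_J^*g\rangle=\langle P_2M_J^*\theta,P_1M_J^*\theta\rangle=\|P_{\cls}M_J^*\theta\|^2=
\begin{cases}1&\text{if }J=\emptyset,\\ 0&\text{if }J\neq\emptyset.\end{cases}
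\]
By Lemma \ref{lem key}, $f$ and $g$ are separated.

On $\T^n$ we have $|f|^2=|\theta|^2=|g|^2$ a.e. Integrating over the variables on which $g$ depends leaves $|f|^2$ unchanged, and so $|f|^2=\|g\|^2=1$ a.e. Thus $f$ and $g$ are inner. Multiplying $\vp_1g=\vp_2f$ by $\bar f\bar g$, we obtain a unimodular function
\[
\psi:=\vp_1\bar f=\vp_2\bar g.
\]
For each $j$, one of $f,g$ is independent of $z_j$, and the corresponding formula for $\psi$ shows that its Fourier series contains no negative power of $z_j$. Hence $\psi$ is inner, and $\vp_1=f\psi$, $\vp_2=g\psi$.

Conversely, suppose that such a factorization is given. Split the variables into those on which $f$ depends and the rest. The projections $P_{fH^2}$ and $P_{gH^2}$ act on different factors of the resulting tensor decomposition of $H^2$ (a factor with no variables being $\mathbb{C}$), so they commute. Since $M_\psi^*M_\psi=I$, the projections
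\[
P_1=M_\psi P_{fH^2}M_\psi^*\quad\text{and}\quad P_2=M_\psi P_{gH^2}M_\psi^*
\]
commute as well. This proves (1).

For $n=1$, separation means that $f$ or $g$ is constant. A factorization of this kind exists exactly when $\vp_1$ divides $\vp_2$ or $\vp_2$ divides $\vp_1$, which is (2).
\end{proof}

In the language of \cite{GY, Yang}, the proof has the following meaning. When $P_1$ and $P_2$ commute, \eqref{eqn: identity} shows that the core operator $\sum_J(-1)^{|J|}M_JP_{\cls}M_J^*$ of $\cls$ has Hilbert--Schmidt norm $\|u\|_2=1$. It also fixes the unit vector $\theta$, so it has rank one.

\section{Partially isometric Toeplitz operators}\label{sec: Toeplitz}

For $u\in L^\infty(\T^n)$, let $T_uh=P_{H^2}(uh)$, $h\in H^2$, be the Toeplitz operator with symbol $u$. We use the standard equality $\|T_u\|=\|u\|_\infty$ (see \cite[Proposition 2.2]{KPS}). Lemma \ref{lem key} then gives the classification that was the starting point of \cite{DPS}.

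\begin{thm}[\cite{BD} for $n=1$, \cite{KPS} for $n>1$]\label{thm Toeplitz}
Let $u\in L^\infty(\T^n)$ be nonzero. Then $T_u$ is a partial isometry if and only if $u=\bar fg$ for separated inner functions $f$ and $g$.
\end{thm}

\begin{proof}
Let $T_u$ be a partial isometry. Then $\|u\|_\infty=1$, so $\|T_uh\|\leq\|uh\|\leq\|h\|$ for all $h\in H^2$. The initial space $\cls=(\ker T_u)^\perp\neq\{0\}$ consists of the vectors for which both inequalities are equalities, that is,
\[
\cls=\{h\in H^2: uh\in H^2\text{ and }|uh|=|h|\text{ a.e.}\}.
\]
In particular, $\cls$ is invariant (compare \cite[Lemma 3.1]{KPS}). Choose $\theta$ as in \eqref{eqn: wandering}, and set $f=\theta$ and $g=u\theta$. These are unit vectors in $H^2$ with $|f|=|g|$ a.e.\ and $\langle uf,g\rangle=1$. For $J\neq\emptyset$ we have $M_J^*f\in\ker T_u$, and so $\langle uM_J^*f,M_J^*g\rangle=0$. By Lemma \ref{lem key}, $f$ and $g$ are separated. Integrating $|f|^2=|g|^2$ over the variables of $g$ shows, as before, that both are inner. Hence $u=\bar fg$.

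Conversely, if $u=\bar fg$ with $f$ and $g$ separated and inner, then $T_u=M_f^*M_g$ is the tensor product of a co-isometry and an isometry, and is therefore a partial isometry.
\end{proof}

\section{Truncated Toeplitz operators}\label{sec: TTO}

For inner functions $\vp_1$ and $\vp_2$, let $T^{\vp_1}_{\vp_2}$ be the compression of $M_{\vp_2}$ to the model space $\clq_{\vp_1}=H^2\ominus\vp_1H^2$. The partial isometries among these operators were determined in \cite[Section 4]{DPS} through a description of their kernels. One can instead compute $TT^*$ directly; a closely related identity is used for $n=1$ in \cite{BS}.

\begin{thm}[\cite{DPS}]\label{thm TTO}
Let $\vp_1,\vp_2\in H^\infty(\D^n)$, $n\geq1$, be inner. Then $T^{\vp_1}_{\vp_2}$ is a partial isometry if and only if $\vp_1$ and $\vp_2$ factor as in Theorem \ref{thm main}.
\end{thm}

\begin{proof}
Let $P_i=P_{\vp_iH^2}$ and $Q=I-P_1$. Since $M_{\vp_2}$ leaves $\vp_1H^2$ invariant, the extension of $T^{\vp_1}_{\vp_2}$ by zero to all of $H^2$ is $T=QM_{\vp_2}$. Hence $TT^*=QP_2Q$, and
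\[
TT^*-(TT^*)^2=QP_2P_1P_2Q=(P_1P_2Q)^*(P_1P_2Q).
\]
So $T$ is a partial isometry if and only if $P_1P_2=P_1P_2P_1$. The right side is self-adjoint, so this holds if and only if $P_1$ and $P_2$ commute. Now apply Theorem \ref{thm main}.
\end{proof}

\section{Examples}\label{sec: examples}

We keep the notation of the proof of Theorem \ref{thm main}. The first example shows that, for monomials, the theorem is exactly the fact about lattice points with which the proof of Lemma \ref{lem key} begins.

\begin{ex}
Let $\vp_1=z^p$ and $\vp_2=z^q$, where $p,q\in\Z_+^n$. Both projections are diagonal in the monomial basis, so they commute. Write $q-p=l-k$ with $k,l\in\Z_+^n$ and $k\cdot l=0$. With maxima and minima taken coordinatewise, the construction gives
\[
\theta=z^{\max(p,q)},\qquad f=z^k,\qquad g=z^l,\qquad \psi=z^{\min(p,q)}.
\]
The right side of \eqref{eqn: identity} has a single nonzero term, $\hat u(q-p)=1$.
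\end{ex}

The second example shows what changes when the projections do not commute.

\begin{ex}
Let $n=1$ and $0<|\beta|<1$, and take
\[
\vp_1(z)=z,\qquad \vp_2(z)=\frac{z-\beta}{1-\bar\beta z}.
\]
Then $\cls=z\vp_2H^2$, and $\theta=z\vp_2$ satisfies \eqref{eqn: wandering}. Here $f=z$, $g=\vp_2$ and $u=\bar z\vp_2$. The term that commutativity would force to vanish is
\[
\langle uM_z^*f,M_z^*g\rangle=\|M_z^*\vp_2\|^2=1-|\beta|^2\neq0.
\]
Accordingly, both sides of \eqref{eqn: identity} equal $|\beta|^2<1$, and $f$ and $g$ are not separated.
\end{ex}

\end{document}
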